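\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage{tcolorbox}
\newtcolorbox[auto counter]{mybox}[2][]{title={\textcolor{black}{Algorithm~\thetcbcounter: #2}},#1,colframe=white!70!gray}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\title{Thinning a Gaussian Vector with Structured Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data thinning splits a data set into independent folds that together retain all of its information. Gaussian data with unknown covariance can be thinned when there are replicates, even if only their Wishart summary is available. A single realization cannot be thinned if its covariance is unrestricted. This leaves open the structured covariance models that are actually fitted to a single time series, spatial field, or data matrix. We show that for these models the answer is governed by how much the sufficient statistic compresses the data. If it determines the data up to sign, then no thinning exists. This yields exact criteria for all Gaussian graphical models and for a broad class of models with a nugget. In the other direction, every model with unknown scale whose precision matrices span $d$ dimensions can be thinned once the data have dimension $p\ge d^3$. For randomly chosen models, the threshold lies at $d$ of order $p$. One realization of a stationary autoregression or lattice Markov field contains a Wishart matrix that carries nearly all of its information. It can therefore be split into any number of exactly independent folds, in asymptotically arbitrary proportions. As an application, we determine which ARMA models admit more than two folds.
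\end{abstract}

\section{Introduction}

Validating a fitted model, or testing a hypothesis suggested by the data, is simplest when the data come in independent parts. With independent observations, sample splitting supplies such parts \citep{cox}. A time series, a spatial field, or a matrix with correlated rows and columns is a single observation, and cutting it in two leaves the halves dependent.

\emph{Data thinning} uses external randomness to turn one observation into independent folds from which it can be rebuilt \citep{rasines,neufeld,leiner,generalized}. Its main limitations are that it applies only to certain families, and that unknown nuisance parameters can rule it out \citep{review}. For $n$ independent $N_p(\mu,\Sigma)$ vectors, the following is known.
\begin{list}{}{}
\item{\emph{Case 1: $\Sigma$ is known.}} Adding and subtracting Gaussian noise thins the data \citep{rasines}.
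\item{\emph{Case 2: $\Sigma$ is unknown and $n>1$.}} Rotating the sample thins it \citep{unknown}. The sample mean and the Wishart sample covariance suffice for this \citep{wishart}.
\item{\emph{Case 3: $\Sigma$ is unrestricted, $n=1$, and $p>1$.}} No thinning exists \citep[Theorem~1]{unknown}. The reason is that a Wishart matrix with one degree of freedom is indecomposable, a fact that goes back to \citet{levy}.
\end{list}

The applications that motivate Case 3 do not fall under it, since an unrestricted covariance cannot be fitted to one observation. They use autoregressions, Markov fields, Kronecker products, or variance components. For such models \citet{unknown} turn to dependent folds, and whether independent folds exist has remained open. We obtain three kinds of answer.
\begin{enumerate}
\item \emph{Without compression there is no thinning.} If the sufficient statistic determines the data up to sign, then thinning is impossible (Theorem~\ref{thm:no}). For graphical models, and for nugget models with distinct eigenvalues, it is possible exactly when the data already consist of independent blocks (Theorem~\ref{thm:blocks} and its corollaries).
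\item \emph{Homogeneous Markov models can be thinned in nearly arbitrary proportions.} An explicit algorithm extracts from one realization a Wishart matrix that is exactly independent of everything else and holds all but a vanishing fraction of the Fisher information (Theorem~\ref{thm:wishart} and Corollary~\ref{cor:markov}).
\item \emph{Models with few precision parameters can always be thinned.} Let $d$ be the dimension of the span of the precision matrices. The condition $p\ge d^3$ suffices for every model (Corollary~\ref{cor:cube}), and so does an effective sample size of $4d$ (Theorem~\ref{thm:spread}). For random models, thinning is possible when $d\le cp$ and impossible when $d>p$ (Corollary~\ref{cor:random}).
\end{enumerate}

Throughout, $X\sim N_p(0,\Sigma)$, where $\Sigma$ ranges over a set $\M$ of positive definite matrices. We assume that the \emph{scale is unknown}: $c\Sigma\in\M$ whenever $\Sigma\in\M$ and $c>0$. We write $\Omega=\Sigma^{-1}$, and use $\|\cdot\|_F$ and $\|\cdot\|_\op$ for the Frobenius and operator norms.

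Following \citet{generalized}, a \emph{thinning} draws folds $X^{(1)},\dots,X^{(K)}$ from a conditional distribution given $X$ that does not involve $\Sigma$. The folds must be independent under every $\Sigma\in\M$, and $X$ must be a function of them. A fold is \emph{informative} if its distribution varies with $\Sigma$, and \emph{identifying} if its distribution determines $\Sigma$. We say that $X$ \emph{can be thinned} if some thinning has at least two informative folds.

\begin{remark}
A thinning for an unknown mean is also a thinning when the mean is fixed. Our impossibility results therefore show that, at each value of the mean, at most one fold can be informative about $\Sigma$.
\end{remark}

\section{Thinning as a decomposition of quadratic forms}

Define
\[
L=\operatorname{span}\{\Sigma^{-1}:\Sigma\in\M\},\qquad d=\dim L .
\]
The minimal sufficient statistic is the element $T(X)$ of the dual space $L^*$ given by
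\[
\langle T(x),A\rangle=x^\top Ax,\qquad A\in L .
\]
For a curved model, $d$ can be much larger than the number of parameters. The next lemma adapts to curved models the results of \citet{generalized} for natural exponential families.

\begin{lemma}[Reduction to sums]\label{lem:sum}
Fix $\Sigma_0\in\M$.
(i) In any thinning, there are $L^*$-valued functions $Y_k$ of $X^{(k)}$ with $\sum_kY_k=T(X)$ almost surely. The $k$th fold is informative if and only if $Y_k$ is not almost surely constant.
(ii) Suppose that, under $\Sigma_0$, $T(X)$ is distributed as a sum of independent vectors $Y_1,\dots,Y_K$. Then there is a thinning whose $k$th fold is informative if $Y_k$ is not constant, and identifying if $Y_k$ is not supported on an affine hyperplane.
\end{lemma}

The proof is in Appendix~\ref{app:sum}. The question is thus whether a vector of Gaussian quadratic forms is a sum of independent non-constant vectors. Earlier work on such vectors has mostly concerned the stronger property of infinite divisibility \citep{griffiths,bapat,basse}.

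\section{Obstructions to thinning}

\subsection{The case where the sufficient statistic determines the data}

We always have $T(-x)=T(x)$. We say that $T$ \emph{determines $X$ up to sign} if, for almost every $x$, the equation $T(y)=T(x)$ forces $y=\pm x$. There is a related condition that can be checked by linear algebra. Let
\[
\mathcal H(x)=\{H\in L:Hx=0\},\qquad \mathcal N(x)=\bigcap_{H\in\mathcal H(x)}\ker H .
\]
We call $x$ \emph{rigid} if $\{Ax:A\in L\}=\R^p$ and $\mathcal N(x)$ is the line through $x$. The spaces $\mathcal H(x)$ and $\mathcal N(x)$ are the analogues of the stress space and the shared stress kernel of rigidity theory \citep{connelly,ght}.

\begin{theorem}[No thinning without compression]\label{thm:no}
Let $p\ge2$. Suppose that $T$ determines $X$ up to sign, or that some $x\in\R^p$ is rigid. Then $T(X)$ is not distributed as a sum of two independent non-constant vectors, and $X$ cannot be thinned.
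\end{theorem}

The proof is in Appendix~\ref{app:no}. Case 3 above is the special case in which $L$ contains all $p(p+1)/2$ dimensions of symmetric matrices. Theorem~\ref{thm:no} can apply with $d$ as small as $p+1$, and to models with only three parameters.

\subsection{The case where the precision matrices span the diagonal}

For a large class of models, Theorem~\ref{thm:no} leads to a necessary and sufficient condition.

\begin{theorem}[Thinning requires independent blocks]\label{thm:blocks}
Let $p\ge2$, and suppose that, after a fixed linear change of coordinates, $L$ contains all diagonal matrices. Join $i$ and $j$ by an edge if $A_{ij}\ne0$ for some $A\in L$, and let $E_1,\dots,E_J$ be the connected components of this graph. Then (i) $X$ can be thinned if and only if $J\ge2$. Suppose further that $L$ is the direct sum of its restrictions to the components. Then (ii) in every thinning, each subvector $X_{E_j}$ with $|E_j|\ge2$ is determined up to sign by a single fold. If no component is a singleton, then at most $J$ folds are informative.
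\end{theorem}

The proof is in Appendix~\ref{app:blocks}.

\begin{corollary}[Graphical and Kronecker models]\label{cor:graph}
One realization of a Gaussian graphical model with $p\ge2$ vertices can be thinned if and only if the graph is disconnected. One realization of a matrix normal with at least two entries, and with unrestricted row and column covariances, cannot be thinned.
\end{corollary}
\begin{proof}
In the first case, $L$ consists of the symmetric matrices whose off-diagonal entries are supported on the edges. In the second, $L$ is spanned by all Kronecker products of symmetric matrices, so it contains the diagonal matrices and the matrix of ones. Apply Theorem~\ref{thm:blocks}.
\end{proof}

\begin{corollary}[Models with a nugget]\label{cor:nugget}
Let $p\ge 2$ and $\M=\{\sigma^2C+\tau^2I_p:C\in\mathcal C,\ \sigma,\tau>0\}$. Here $\mathcal C$ is a set of positive semi-definite matrices in which those with distinct eigenvalues are dense. Then $X$ can be thinned if and only if the matrices in $\mathcal C$ have a common invariant subspace other than $\{0\}$ and $\R^p$. Part (ii) of Theorem~\ref{thm:blocks} applies, and its blocks are the minimal common invariant subspaces.
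\end{corollary}
\begin{proof}
As $\tau$ varies, the matrices $(C+\tau^2I_p)^{-1}$ span the same space as the spectral projections of $C$. By density, $L$ is spanned by the rank-one spectral projections of those $C\in\mathcal C$ that have distinct eigenvalues. In the eigenbasis of one such $C$, the space $L$ contains all diagonal matrices. A subspace is invariant under $\mathcal C$ if and only if it is invariant under $L$. Such a subspace is spanned by the coordinates in a union of components $E_j$, and every such union gives one. Finally, each eigenvector of a $C$ with distinct eigenvalues is supported on one component, so $L$ is the direct sum of its restrictions.
\end{proof}

The density hypothesis holds whenever $C$ depends analytically on a parameter in a connected open set and has distinct eigenvalues at one parameter value. It thus covers Gaussian processes with an unknown range and a nugget, provided that one kernel matrix has distinct eigenvalues. It also covers the variance component model $\sigma_1^2V_1+\sigma_2^2V_2+\tau^2I_p$ when $V_1$ has distinct eigenvalues. That model can be thinned only if $V_1$ and $V_2$ share an invariant subspace.

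\section{Constructing a thinning}

\subsection{The case where the data contain hidden replicates}

Suppose that a fixed invertible linear map splits $X$ into an $m\times b$ matrix $Z$ and a vector $X_0$ with the following property.
\begin{quote}
(R) Under each $\Sigma\in\M$, the rows of $Z$ are conditionally independent given $X_0$, with a common covariance $\Gamma_\Sigma$. The columns of $E_\Sigma(Z\mid X_0)$ lie in a subspace $\mathcal S(X_0)\subset\R^m$ that does not depend on $\Sigma$ and has dimension at most $h<m$.
\end{quote}
Conditioning on part of a field to make the rest independent is the idea behind the coding method of \citet{besag}. Algorithm~\ref{alg} adds a projection, which turns conditional independence into marginal independence.

\begin{mybox}[label={alg}]{Extracting a Wishart matrix from one realization}
\begin{enumerate}
\item Using $X_0$ alone, choose an $m\times m$ orthogonal matrix $(U,U_0)$ such that the $m-h$ columns of $U$ are orthogonal to $\mathcal S(X_0)$.
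\item Compute $R=U^\top Z$ and the remainder $(X_0,U_0^\top Z)$.
\item Partition the rows of $R$ into $K$ folds of fixed sizes, and attach the remainder to the first fold.
\end{enumerate}
\end{mybox}

\begin{theorem}[A Wishart matrix inside a single realization]\label{thm:wishart}
Under (R), the rows of $R$ are independent $N_b(0,\Gamma_\Sigma)$ vectors, and $R$ is independent of the remainder. Thus $R^\top R\sim\mathrm{Wishart}_b(m-h,\Gamma_\Sigma)$, and Algorithm~\ref{alg} is a thinning.
\end{theorem}

The proof is in Appendix~\ref{app:wishart}. If only $R^\top R$ is released, then the algorithm of \citet{wishart} regenerates rows with the same distribution. When $b=1$, multiplying $R^\top R$ by an independent Dirichlet vector divides it into any number of independent gamma variables, in any proportions \citep{neufeld}. The direction of $R$ is then attached to the remainder.

Now let $X$ be indexed by $\{1,\dots,N\}^D$, so that $p=N^D$. Call $\Omega$ \emph{homogeneous of range $q$} if $\Omega_{st}=0$ whenever $\|s-t\|_\infty>q$, and $\Omega_{st}$ depends only on $s-t$ whenever $s\in\{q+1,\dots,N-q\}^D$. Examples are stationary autoregressions of order at most $q$ and conditional autoregressions on a lattice. The Fisher information of $X$ along a curve in the model with derivative $\dot\Omega$ is $I_X=\frac12\tr(\Sigma\dot\Omega\Sigma\dot\Omega)$.

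\begin{corollary}[Thinning a Markov field in prescribed proportions]\label{cor:markov}
Fix $q$, $D$, and positive $\epsilon_1,\dots,\epsilon_K$ that sum to one. Suppose that every precision matrix in the model is homogeneous of range $q$. For all large $N$, there is a thinning in which the Fisher information of the $k$th fold is
\[
\epsilon_kI_X+O\big(\kappa^4p/\sqrt N\big),
\]
uniformly over all $\Omega$ and $\dot\Omega$ such that $\|\Omega\|_\op$, $\|\Sigma\|_\op$, and $\|\dot\Omega\|_\op$ are at most $\kappa$.
\end{corollary}
\begin{proof}
Let $\ell=\lfloor\sqrt N\rfloor$. Place $m=\lfloor(N-q)/(\ell+q)\rfloor^D$ cubes of side $\ell$ in the lattice, separated from each other and from the boundary by gaps of $q$ sites. The rows of $Z$ are the values in the cubes, so $b=\ell^D$. The vector $X_0$ holds the other $n_0=p-mb$ values.

Given $X_0$, the cubes are independent and have the same covariance. The conditional mean of each cube is the same linear function of the $h=(\ell+2q)^D-\ell^D$ values that surround it. Hence (R) holds for large $N$, with $\mathcal S(X_0)$ the column space of the $m\times h$ matrix of surrounding values.

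Let $I_1\le\kappa^4b/2$ be the information in one row of $R$, and let $G=\operatorname{Cov}(X\mid X_0)$. Then $mI_1=\frac12\tr(G\dot\Omega G\dot\Omega)$. Also $0\preceq G\preceq\Sigma$, and $\Sigma-G$ has rank $n_0$. Therefore
\[
0\le I_X-mI_1=\tfrac12\tr\{(\Sigma-G)\dot\Omega(\Sigma+G)\dot\Omega\}\le\kappa^4n_0 .
\]
Information adds over independent pieces, so the remainder holds $I_X-(m-h)I_1\le\kappa^4(n_0+hb)$. Both $n_0$ and $hb$ are $O(p/\sqrt N)$. Give the $k$th fold $\epsilon_k(m-h)+O(1)$ rows.
\end{proof}

For a fixed stationary model, $I_X\ge\|\dot\Omega\|_F^2/(2\kappa^2)$ is of order $p$, so the error term is a vanishing fraction of the information. The independence of the folds is exact at every $N$. In particular, an autoregressive series of length $p$ admits $K$-fold cross-validation with independent folds, whose information shares are $1/K+O(p^{-1/2})$.

Hidden replicates also exist in models that have no visible homogeneity.

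\begin{corollary}[Few precision parameters]\label{cor:cube}
If $p\ge d^3$, then $X$ can be thinned into any number of informative folds.
\end{corollary}
\begin{proof}
We use a construction from quantum error correction \citep{klv}. Change coordinates so that $I_p\in\M$. Choose unit vectors $e_1,\dots,e_{d(d-1)+1}$ one at a time, with $e_i^\top Ae_j=0$ for all $i\ne j$ and $A\in L$. Each choice is subject to at most $d^2(d-1)<p$ linear constraints.

The points $T(e_j)$ lie in the affine space $\{y:\langle y,I_p\rangle=1\}$, which has dimension $d-1$. By the theorem of \citet{tverberg}, any $d(d-1)+1$ points in such a space can be partitioned into $d$ groups whose convex hulls share a point $v$. Write $v=\sum_j\lambda_jT(e_j)$ as a convex combination over the $i$th group, and set $z_i=\sum_j\sqrt{\lambda_j}\,e_j$. Then
\begin{equation}\label{eq:scalar}
z_i^\top Az_i=\langle v,A\rangle\quad\text{and}\quad z_i^\top Az_{i'}=0\qquad\text{for all }i\neq i',\ A\in L .
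\end{equation}
Let $Z=(z_i^\top X)_{i\le d}$, and let $X_0$ be the projection of $X$ onto the orthogonal complement of the $z_i$. Given $X_0$, the entries of $Z$ are independent with variance $1/\langle v,\Omega\rangle$. Their mean lies in $\{(z_i^\top AX_0)_i:A\in L\}$. This space has dimension at most $d-1$, because $A=I_p$ contributes zero. So (R) holds with $b=1$, $m=d$, and $h=d-1$. Divide $R^2$ into gamma variables. Each is informative, since the scale is unknown.
\end{proof}

For example, the simultaneous autoregression $\Omega=\sigma^{-2}(I_p-\rho W)^\top(I_p-\rho W)$ has $d\le3$. It can therefore be thinned for every weight matrix $W$ with $p\ge27$.

\subsection{The case where each parameter affects many directions}

The cubic requirement can be lowered to a linear one. Choose any $\Sigma_0\in\M$, and change coordinates so that $\Sigma_0=I_p$. For $d\ge2$, define
\[
r=\min\big\{\|A\|_F^2/\|A\|_\op^2:\ A\in L,\ A\ne0,\ \tr A=0\big\}.
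\]
The Fisher information in direction $A$ is $\|A\|_F^2/2$, so $r\le p$ acts as an effective sample size.

\begin{theorem}[Thinning when the effective sample size exceeds the dimension]\label{thm:spread}
(i) If $r\ge4d$, then for every $K$ there is a thinning of $X$ into $K$ identifying folds.
(ii) If $r\ge16d^3$, then Algorithm~\ref{alg} yields gamma variables that are independent of each other and of the remainder. Together they hold at least a fraction $(r/p)^3/(128d^2)$ of the Fisher information at $\Sigma_0$, in every direction. They can be divided among any number of folds in any proportions.
\end{theorem}

The proof is in Appendix~\ref{app:spread}. Part (i) does not use hidden replicates. It shows that the distribution of $T(X)$ dominates a random translate of itself, and deduces that it has a compound Poisson factor.

\section{Applications}

\subsection{Application to ARMA time series}

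Write $X^{\rm rev}$ for the series $X$ in reverse order. Under any stationary model, $X+X^{\rm rev}$ and $X-X^{\rm rev}$ are independent, so two informative folds always exist. The next result determines when there can be more.

\begin{corollary}[Thinning ARMA models]\label{cor:arma}
Let $X$ consist of $p\ge4$ consecutive values of a stationary Gaussian ARMA$(q_1,q_2)$ process with unknown coefficients and innovation variance.
(i) If $q_2=0$, then for each $K$ and all large $p$, $X$ can be thinned into $K$ folds as in Corollary~\ref{cor:markov}.
(ii) If $(q_1,q_2)=(0,1)$, then $X$ can be thinned into any number of folds, in any proportions.
(iii) In every other case, no thinning has more than two informative folds. When there are two, one determines $X+X^{\rm rev}$ up to sign and the other determines $X-X^{\rm rev}$ up to sign.
\end{corollary}
\begin{proof}
Part (i) is Corollary~\ref{cor:markov}. Let $P$ be the adjacency matrix of the path on $p$ vertices. It has distinct eigenvalues, with eigenvectors $w_k=(\sin\{jk\pi/(p+1)\})_{j\le p}$. In case (ii), $\Sigma$ is a linear combination of $I_p$ and $P$. The variables $w_k^\top X$ are then independent, and each square can be divided into gamma variables.

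For (iii), let $B$ be the diagonal matrix with ones in its first and last positions and zeros elsewhere. We exhibit a submodel of the form in Corollary~\ref{cor:nugget}. If $q_1,q_2\ge1$, we take an AR(1) process plus white noise, which is ARMA$(1,1)$. The AR(1) precision matrix is proportional to $(1+\rho^2)I_p-\rho P-\rho^2B$. For $0<\rho<1$ this is an irreducible tridiagonal matrix, so its eigenvalues are distinct. If $q_2\ge2$, we take the MA(2) covariances $3I_p+P+t(P^2-2I_p+B)$ for small $|t|$, plus white noise.

In both cases, the common invariant subspaces are those of $P$ and $B$. Now $w_k^\top Bw_l\ne0$ exactly when $k$ and $l$ have the same parity. The minimal common invariant subspaces are therefore the symmetric and the antisymmetric vectors, each of dimension at least two. A thinning of the full model is also a thinning of the submodel. By Corollary~\ref{cor:nugget}, each of $X\pm X^{\rm rev}$ is determined up to sign by a single fold. The likelihood ratios of the full model are functions of these one or two folds, so the remaining folds are uninformative.
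\end{proof}

Thus a stationary AR(1) series can be split into many folds. Adding measurement noise of unknown variance leaves only the split by time reversal. Letting the coefficients and variances change freely over time gives the graphical model of a path, which leaves no split at all.

\subsection{Application to random linear models}

Theorems~\ref{thm:no} and~\ref{thm:spread} match up to a constant factor.

\begin{corollary}[The threshold is linear in $p$]\label{cor:random}
Let $p,d\ge2$. Let $A_1,\dots,A_{d-1}$ be independent standard Gaussian elements of the space of symmetric $p\times p$ matrices, with the Frobenius inner product. Let $\Omega$ range over the positive definite matrices in the span of $I_p,A_1,\dots,A_{d-1}$. (i) If $d>p$, then almost surely $X$ cannot be thinned. (ii) If $d\le p/8000$, then with probability at least $1-3e^{-p/2}$, $X$ can be thinned into any number of identifying folds.
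\end{corollary}
\begin{proof}
For (i), let $x$ be the vector of ones. Suppose that $x,A_1x,\dots,A_{p-1}x$ form a basis. Then there is a unique matrix $H=A_p-c_0I_p-\sum_{i<p}c_iA_i$ with $Hx=0$, and $x$ is rigid if $H$ has rank $p-1$. Both requirements say that a rational function of the $A_i$ is nonzero. They hold when $A_1,\dots,A_{p-1}$ are coordinate projections and $A_p$ is the Laplacian of a path. Hence they hold almost surely, and Theorem~\ref{thm:no} applies.

For (ii), write $A(\xi)=\sum_i\xi_iA_i$ for a unit vector $\xi$, and let $\tilde A(\xi)$ be its traceless part. The smallest singular value of a standard Gaussian $n\times k$ matrix is at least $\sqrt n-\sqrt k-t$ with probability at least $1-e^{-t^2/2}$ \citep[Theorem II.13]{ds}. Take $n=p(p+1)/2-1$, $k=d-1$, and $t=\sqrt p$. This gives $\|\tilde A(\xi)\|_F\ge p/2$ for all $\xi$, with probability at least $1-e^{-p/2}$.

For unit $u$, the variable $u^\top A(\xi)u$ is standard normal. Take $1/4$-nets in $\xi$ and $u$, which have at most $81^p$ pairs in all. The maximum of $|u^\top A(\xi)u|$ over these pairs is at most $4\sqrt p$ with probability at least $1-2e^{-p}$. On that event, $\|A(\xi)\|_\op\le11\sqrt p$ and $\|\tilde A(\xi)\|_\op\le22\sqrt p$ for all $\xi$. Hence $r\ge p/1936\ge4d$, and Theorem~\ref{thm:spread} applies.
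\end{proof}

\section{Discussion}

Whether one Gaussian realization can be thinned is not determined by its number of unknown parameters. The relevant quantity is the dimension $d$ of the span of its precision matrices. A three-parameter variance component model typically cannot be thinned, whereas a long autoregression of any fixed order can be thinned in nearly any proportions.

Three limitations remain. First, we do not have a single necessary and sufficient condition that covers every Gaussian model, and we have not found the best constant in Corollary~\ref{cor:random}. Second, part (i) of Theorem~\ref{thm:spread} gives no lower bound on the information in each fold. We do not know whether the nearly arbitrary proportions of Corollary~\ref{cor:markov} extend to that setting. Third, the impossibility results concern exact independence without loss of information. They do not exclude folds that are only approximately independent, or procedures that discard part of the data.

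\begin{thebibliography}{99}
\bibitem[Agrachev and Sachkov(2004)]{as} Agrachev, A. A. and Sachkov, Yu. L. (2004). \emph{Control Theory from the Geometric Viewpoint}. Springer.
\bibitem[Bapat(1989)]{bapat} Bapat, R. B. (1989). Infinite divisibility of multivariate gamma distributions and M-matrices. \emph{Sankhy\=a A} 51, 73--78.
\bibitem[Basse-O'Connor et al.(2017)]{basse} Basse-O'Connor, A., Pedersen, J. and Rohde, V. (2017). On infinite divisibility of a class of two-dimensional vectors in the second Wiener chaos. arXiv:1705.09508.
\bibitem[Besag(1974)]{besag} Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Stat. Soc. B} 36, 192--236.
\bibitem[Connelly(2005)]{connelly} Connelly, R. (2005). Generic global rigidity. \emph{Discrete Comput. Geom.} 33, 549--563.
\bibitem[Cox(1975)]{cox} Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels. \emph{Biometrika} 62, 441--444.
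\bibitem[Davidson and Szarek(2001)]{ds} Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 317--366. North-Holland.
\bibitem[Dharamshi et al.(2023)]{generalized} Dharamshi, A., Neufeld, A., Motwani, K., Gao, L. L., Witten, D. and Bien, J. (2023). Generalized data thinning using sufficient statistics. arXiv:2303.12931.
\bibitem[Dharamshi et al.(2024)]{unknown} Dharamshi, A., Neufeld, A., Gao, L. L., Bien, J. and Witten, D. (2024). Decomposing Gaussians with unknown covariance. arXiv:2409.11497.
\bibitem[Dharamshi et al.(2025)]{wishart} Dharamshi, A., Neufeld, A., Gao, L. L., Witten, D. and Bien, J. (2025). Thinning a Wishart random matrix. arXiv:2502.09957.
\bibitem[Gortler et al.(2010)]{ght} Gortler, S. J., Healy, A. D. and Thurston, D. P. (2010). Characterizing generic global rigidity. \emph{Amer. J. Math.} 132, 897--939.
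\bibitem[Griffiths(1984)]{griffiths} Griffiths, R. C. (1984). Characterization of infinitely divisible multivariate gamma distributions. \emph{J. Multivariate Anal.} 15, 13--20.
\bibitem[Knill et al.(2000)]{klv} Knill, E., Laflamme, R. and Viola, L. (2000). Theory of quantum error correction for general noise. \emph{Phys. Rev. Lett.} 84, 2525--2528.
\bibitem[Leiner et al.(2025)]{leiner} Leiner, J., Duan, B., Wasserman, L. and Ramdas, A. (2025). Data fission: splitting a single data point. \emph{J. Amer. Statist. Assoc.} 120, 135--146.
\bibitem[L\'evy(1948)]{levy} L\'evy, P. (1948). The arithmetical character of the Wishart distribution. \emph{Proc. Cambridge Philos. Soc.} 44, 295--297.
\bibitem[Milnor(1965)]{milnor} Milnor, J. (1965). \emph{Topology from the Differentiable Viewpoint}. University Press of Virginia.
\bibitem[Neufeld et al.(2024)]{neufeld} Neufeld, A., Dharamshi, A., Gao, L. L. and Witten, D. (2024). Data thinning for convolution-closed distributions. \emph{J. Mach. Learn. Res.} 25(57), 1--35.
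\bibitem[Neufeld et al.(2026)]{review} Neufeld, A., Perry, R. and Witten, D. (2026). Inference conditional on selection: a review. arXiv:2604.09779.
\bibitem[Rasines and Young(2023)]{rasines} Rasines, D. G. and Young, G. A. (2023). Splitting strategies for post-selection inference. \emph{Biometrika} 110, 597--614.
\bibitem[Tverberg(1966)]{tverberg} Tverberg, H. (1966). A generalization of Radon's theorem. \emph{J. London Math. Soc.} 41, 123--128.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sum}}\label{app:sum}

\begin{proof}
Let $A_\Sigma=\Sigma^{-1}-\Sigma_0^{-1}$. These matrices span $L$, because the scale is unknown. The log-likelihood ratio of $\Sigma$ to $\Sigma_0$ is $c_\Sigma-\frac12\langle T(X),A_\Sigma\rangle$ for a constant $c_\Sigma$.

For (i), the folds are drawn without reference to $\Sigma$ and they determine $X$. They therefore have the same likelihood ratio as $X$. By independence,
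\[
\sum_k\ell_{k,\Sigma}(X^{(k)})=c_\Sigma-\tfrac12\langle T(X),A_\Sigma\rangle\quad\text{almost surely},
\]
where $\ell_{k,\Sigma}$ is the log-likelihood ratio of the $k$th fold. Choose a basis $A_{\Sigma_1},\dots,A_{\Sigma_d}$ of $L$, and define $Y_k$ by $\langle Y_k,A_{\Sigma_i}\rangle=2c_{\Sigma_i}/K-2\ell_{k,\Sigma_i}$. Then $\sum_kY_k=T(X)$. For any $\Sigma$, the independent variables $\ell_{k,\Sigma}+\frac12\langle Y_k,A_\Sigma\rangle$ have a constant sum, so each is constant. The likelihood ratio of the $k$th fold is thus proportional to $\exp(-\frac12\langle Y_k,A_\Sigma\rangle)$, which proves (i).

For (ii), let $V$ be uniform on $[0,1]$ and independent of the $Y_k$. Choose $g$ so that $g(t,V)$ has the conditional distribution of $X$ given $T(X)=t$. Under $\Sigma_0$, we can then realize $X$ as $g(\sum_kY_k,V)$. Take the folds to be $(Y_1,V),Y_2,\dots,Y_K$, and draw them from their conditional distribution given $X$ in this construction. Under $\Sigma$, their joint density relative to $\Sigma_0$ is proportional to $\prod_k\exp(-\frac12\langle Y_k,A_\Sigma\rangle)$. Independence and the two remaining claims follow from this product form.
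\end{proof}

\section{Proof of Theorem~\ref{thm:no}}\label{app:no}

\begin{proof}
It suffices to establish two claims and then apply Lemma~\ref{lem:sum}.
\begin{list}{}{}
\item[Claim 1.] If $T$ determines $X$ up to sign, then a rigid vector exists.
\item[Claim 2.] If a rigid vector exists, then $T(X)$ is not distributed as a sum of two independent non-constant vectors.
\end{list}
The proof of Claim 1 adapts the degree argument of \citet{ght}. The proof of Claim 2 is related to Terracini's lemma on joins, but allows summands that are not cones. Throughout, we use the fact that the differential $dT_x$ maps $u$ to $(A\mapsto2u^\top Ax)$. Its rank is the dimension of $Lx=\{Ax:A\in L\}$.

\medskip\noindent\emph{Proof of Claim 1.}
The set of $x$ that $T$ does not determine up to sign is semialgebraic and has measure zero, so it is nowhere dense. Choose an open ball $\mathcal U$ that avoids this set, and on which $\dim Lx$ and $\dim\mathcal N(x)$ are constant. By the constant rank theorem, $Lx=\R^p$ on $\mathcal U$, since otherwise the fibers of $T$ would have positive dimension. The spaces $\mathcal H(x)$ and $\mathcal N(x)$ vary smoothly over $\mathcal U$. Fix $x\in\mathcal U$, and let $\mathcal N=\mathcal N(x)$ have dimension $k$. Note that $x\in\mathcal N$.

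We first show that if $A\in L$ and $Ax\perp\mathcal N$, then $y^\top Ay=0$ for all $y\in\mathcal N$. The space $\mathcal N^\perp$ is the sum of the ranges of the matrices in $\mathcal H(x)$. So $Ax=\sum_jH_ju_j$ for some $H_j\in\mathcal H(x)$ and $u_j\in\R^p$. Extend $H_j$ and $y$ to smooth functions with $H_j(x')\in\mathcal H(x')$ and $y(x')\in\mathcal N(x')$. Differentiate the identities $H_j(x')x'=0$ and $H_j(x')y(x')=0$ at $x$ in the direction $u_j$. This gives
\[
\dot H_jx+H_ju_j=0,\qquad \dot H_jy+H_j\dot y=0,
\]
where $\dot H_j\in L$. By the first identity, $A+\sum_j\dot H_j\in\mathcal H(x)$, so this matrix annihilates $y$. By the second, together with $H_jy=0$, we have $y^\top\dot H_jy=0$. Hence $y^\top Ay=0$.

Now consider the space of quadratic forms on $\mathcal N$ obtained by restricting $L$. Taking the derivative at $x$ maps this space to $\mathcal N^*$. The map is injective by the last paragraph, and surjective because $Lx=\R^p$. The space therefore has a basis $Q_1,\dots,Q_k$ such that $(Q_1,\dots,Q_k)$ is a local diffeomorphism at $x$. Since $L$ contains a positive definite matrix, we can take $Q_1$ to be positive definite.

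Suppose that $k\ge2$. The map $f=(Q_2/Q_1,\dots,Q_k/Q_1)$ sends the projective space of $\mathcal N$, a compact manifold of dimension $k-1$, into $\R^{k-1}$. It is not surjective, so every regular value has an even number of preimages \citep[Section 4]{milnor}. It is a local diffeomorphism at the line through $x$. By Sard's theorem, we can choose $y\in\mathcal N\cap\mathcal U$ such that $f(y)$ is a regular value. There is then a $y'\in\mathcal N$, not parallel to $y$, with $f(y')=f(y)$. Rescaling so that $Q_1(y')=Q_1(y)$ gives $T(y')=T(y)$, which contradicts $y\in\mathcal U$. Hence $k=1$, and $x$ is rigid.

\medskip\noindent\emph{Proof of Claim 2.}
We complexify $L$, and keep the bilinear form $u^\top w$. Rigidity is given by maximal rank conditions, so the rigid vectors form a nonempty Zariski open subset of $\C^p$. Let $M$ be the Zariski closure of $T(\C^p)$. It is irreducible of dimension $p$, and $T(\R^p)$ is Zariski dense in it. The main step is the following statement.
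\begin{quote}
($*$) If $\mathcal A$ and $\mathcal B$ are irreducible varieties, and the Zariski closure of $\mathcal A+\mathcal B$ is $M$, then $\mathcal A$ or $\mathcal B$ is a point.
\end{quote}
Suppose instead that both have positive dimension. For a generic pair $(a,b)$, meaning one in a nonempty Zariski open subset of $\mathcal A\times\mathcal B$, the following hold. The points $a$, $b$, and $a+b$ are smooth points of $\mathcal A$, $\mathcal B$, and $M$. There is a rigid $x$ with $a+b=T(x)$. By generic smoothness, the linear tangent spaces $\mathcal A_a$ and $\mathcal B_b$ sum to the tangent space of $M$ at $a+b$.

The map $T$ is a local biholomorphism from a neighborhood of $x$ into $M$. Let $V_1$ and $V_2$ be the preimages of $\mathcal A_a$ and $\mathcal B_b$ under $dT_x$, so that $V_1+V_2=\C^p$. Near $(a,b)$ we can write $a'+b'=T(\chi(a',b'))$, where $\chi$ is holomorphic and $\chi(a,b)=x$. For $H\in\mathcal H(x)$,
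\[
\chi(a',b')^\top H\,\chi(a',b')=\langle a',H\rangle+\langle b',H\rangle .
\]
Take one derivative in $a'$ and one in $b'$. The right side vanishes. So does the term containing the second derivative of $\chi$, because $Hx=0$. We obtain
\begin{equation}\label{eq:orth}
u^\top Hw=0\qquad\text{for all }u\in V_1,\ w\in V_2,\ H\in\mathcal H(x).
\end{equation}
Since $V_1+V_2=\C^p$, it follows that $V_1\cap V_2\subset\mathcal N(x)=\C x$.

Next write $x=u+w$ with $u\in V_1$ and $w\in V_2$. By \eqref{eq:orth}, the vector $Hu=-Hw$ is orthogonal to both $V_1$ and $V_2$, so it is zero. Thus $u,w\in\C x$, and hence $x\in V_1$ or $x\in V_2$. Since $dT_x(x)=2T(x)$, this says that $a+b\in\mathcal A_a$ or $a+b\in\mathcal B_b$. Each alternative is a Zariski closed condition on pairs of smooth points. By irreducibility, one of them holds for all such pairs, say the first.

Fixing $a$ and varying $b$ gives $\mathcal B\subset\mathcal A_a-a$, and hence $\mathcal B_b\subset\mathcal A_a$. At a generic pair we thus have $V_2\subset V_1$. This forces $V_1=\C^p$ and $V_2=\C x$. In other words, $\dim\mathcal A=p$, and $\mathcal B_b$ is the line through $a+b$. Fixing a generic $b$ and varying $a$ now shows that $\mathcal A$ lies in the line $\mathcal B_b-b$. This contradicts $p\ge2$, and proves ($*$).

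Finally, suppose that $T(X)$ is distributed as $Y_1+Y_2$, with independent summands. The Zariski closures of their supports have a sum that is contained in $M$ and is Zariski dense in it. The same is then true of some pair of their irreducible components, $\mathcal A$ and $\mathcal B$. By ($*$), we may assume that $\mathcal B=\{b_0\}$, so that $\mathcal A=M-b_0$.

Let $b$ be any point in the support of $Y_2$, and put $c=b-b_0$. Then $M+c\subset M$. Iterating gives $M+jc\subset M$ for every positive integer $j$, and hence $M+\C c=M$. Applying ($*$) to $M$ and $\C c$ shows that $c=0$. Thus $Y_2$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}\label{app:blocks}

\begin{proof}
If $J\ge2$, then every $\Sigma$ is block diagonal, and the subvectors $X_{E_j}$ are independent informative folds.

Suppose that $J=1$ and $T(y)=T(x)$. The diagonal matrices give $y_i=\pm x_i$ for each $i$. If $y\ne\pm x$, then the signs define a partition of the coordinates into nonempty sets $F$ and $F^c$. For every $A\in L$,
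\[
0=x^\top Ax-y^\top Ay=4\sum_{i\in F,\ j\notin F}A_{ij}x_ix_j .
\]
The graph is connected, so the right side is a nonzero polynomial in $x$ for some $A$. There are finitely many partitions, so $T$ determines $X$ up to sign. Theorem~\ref{thm:no} completes the proof of (i).

For (ii), let $L_j\subset L$ be the summand that corresponds to $E_j$, where $|E_j|\ge2$. Let $T_j$ be the restriction of $T$ to $L_j$. By the last paragraph, $T_j(X)$ determines $X_{E_j}$ up to sign. Restrict the vectors $Y_k$ of Lemma~\ref{lem:sum} to $L_j$. By Theorem~\ref{thm:no}, applied to $X_{E_j}$, only one of these restrictions is non-constant. Hence $T_j(X)$ is a function of a single fold. If this holds for every $j$, then all likelihood ratios are functions of at most $J$ folds. By independence, the distributions of the other folds do not depend on $\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:wishart}}\label{app:wishart}

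\begin{proof}
Condition on $X_0$. The matrix $(U,U_0)$ is then fixed and orthogonal, so the rows of $(U,U_0)^\top Z$ are independent Gaussian vectors with covariance $\Gamma_\Sigma$. By (R), those of $R=U^\top Z$ have mean zero. The conditional distribution of $R$ given $(X_0,U_0^\top Z)$ therefore does not depend on the conditioning variables, which proves independence. The folds determine $X_0$, hence $(U,U_0)$, and hence $Z=UR+U_0U_0^\top Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:spread}}\label{app:spread}

We use the following published result.

\begin{lemma}[\citealp{as}, Lemma 20.8]\label{lem:as}
Let $Q:\R^a\to\R^k$ be a map whose components are quadratic forms. Suppose that $\lambda^\top Q$ has at least $k$ negative eigenvalues for every nonzero $\lambda\in\R^k$. Then there is a $z$ such that $Q(z)=0$ and $dQ_z$ is surjective.
\end{lemma}

Give $L$ the Frobenius inner product, and let $L_0$ be its traceless subspace, of dimension $d-1$. If $A\in L_0$ and $\|A\|_\op=1$, then the absolute values of its eigenvalues sum to at least $\|A\|_F^2\ge r$. Consequently,
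\begin{equation}\label{eq:neg}
\text{the negative eigenvalues of $A$ sum to at most $-r/2$.}
\end{equation}

\begin{proof}[Proof of part (i)]
Let $\gamma$ be the $N_p(0,I_p)$ density, and let $\pi$ be the distribution of $T(X)$ under $\Sigma_0=I_p$. Define $v\in L^*$ by $\langle v,A\rangle=\tr(A)/p$. We will show that, if $\varphi$ is the uniform distribution on a small ball centered at $v$, then
\begin{equation}\label{eq:dom}
\pi*\varphi\le C\pi
\end{equation}
for a finite constant $C\ge1$. Constants may depend on $L$, and may change from line to line.

We first explain why \eqref{eq:dom} suffices. Let $\epsilon=1/(2C)$, and set
\[
\nu=(1-\epsilon)\sum_{j\ge0}\epsilon^j\varphi^{*j},\qquad \pi'=\frac{\pi-\epsilon\,\pi*\varphi}{1-\epsilon}.
\]
Both are probability measures, $\pi'\ge\pi/2$, and $\nu*\pi'=\pi$ by telescoping. The measure $\nu$ is compound Poisson, with L\'evy measure $\sum_{j\ge1}\epsilon^j\varphi^{*j}/j$. It is therefore the convolution of $K-1$ measures, each with an absolutely continuous component. The measure $\pi'$ is not supported on an affine hyperplane, because $x^\top Ax$ is constant only if $A=0$. Lemma~\ref{lem:sum} now gives $K$ identifying folds.

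We prove \eqref{eq:dom} in three steps.

\medskip\noindent\emph{Step 1: solving $T(z)=v$ in any subspace of codimension $d$.}
Let $W\subset\R^p$ have codimension $d$. By \eqref{eq:neg}, each nonzero $A\in L_0$ has at least $r/2\ge2d$ negative eigenvalues. Its restriction to $W$ therefore has at least $d$. By Lemma~\ref{lem:as}, there is a unit vector $z\in W$ such that $z^\top Az=0$ for all $A\in L_0$, and such that $Az\notin W^\perp$ for all nonzero $A\in L_0$. The first property gives $T(z)=v$. The second extends to $L$:
\begin{equation}\label{eq:reg}
A\in L\ \text{ and }\ Az\in W^\perp\quad\Longrightarrow\quad A=0 .
\end{equation}
Indeed, $Az\in W^\perp$ implies that $\tr(A)/p=z^\top Az=0$, so $A\in L_0$.

\medskip\noindent\emph{Step 2: a lower bound on volumes.}
Consider tuples $\omega$ consisting of an orthonormal basis $A_1,\dots,A_d$ of $L$, orthonormal vectors $u_1,\dots,u_d\in\R^p$, and numbers $\tau_1,\dots,\tau_d\in[0,1]$. They form a compact set. Define $F_\omega:\R^p\to\R^d$ by
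\[
F_\omega(z)_i=2\tau_iu_i^\top z+(1-\tau_i)\langle T(z)-v,A_i\rangle .
\]
Apply Step 1 with $W=\{u_1,\dots,u_d\}^\perp$ to obtain a unit vector $z$ with $F_\omega(z)=0$. The differential at $z$ is surjective. To see this, suppose that the gradient of $\sum_ic_iF_\omega(\cdot)_i$ vanishes at $z$. Then
\[
\sum_ic_i\tau_iu_i+\Big\{\sum_ic_i(1-\tau_i)A_i\Big\}z=0 .
\]
By \eqref{eq:reg}, each $c_i(1-\tau_i)$ is zero. Then each $c_i\tau_i$ is zero as well, so $c=0$.

Append $p-d$ linear coordinates to $F_\omega$, so that it becomes a local diffeomorphism at $z$. The inverse function theorem with parameters yields $c_0>0$ and $\eta\in(0,1)$ such that
\begin{equation}\label{eq:uniform}
\int_{\|z\|\le2}f(F_{\omega'}(z))\,dz\ \ge\ c_0\int_{\|w\|\le\eta}f(w)\,dw
\end{equation}
for all measurable $f\ge0$ and all $\omega'$ in a neighborhood of $\omega$. By compactness, one pair $(c_0,\eta)$ works for every $\omega'$. Let $\mathbb B\subset L^*$ be the ball of radius $\eta$ centered at $v$, and let $\varphi$ be uniform on $\mathbb B$.

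For $x\in\R^p$, take a singular value decomposition of the map $A\mapsto Ax$ from $L$ to $\R^p$. It has the form $A_ix=s_iu_i$, with $(A_i)$ and $(u_i)$ orthonormal and $s_i\ge0$. This is possible because $d\le p$. Put
\[
\Delta(x)=\prod_{i=1}^d(1+s_i),\qquad \Psi(x,z)=T(x+z)-T(x).
\]
With $\tau_i=s_i/(1+s_i)$, we have $\langle\Psi(x,z)-v,A_i\rangle=(1+s_i)F_\omega(z)_i$. A linear change of variables in \eqref{eq:uniform} therefore gives, for every measurable $f\ge0$,
\begin{equation}\label{eq:lower}
\int_{\mathbb B}f(y)\,dy\ \le\ \frac{\Delta(x)}{c_0}\int_{\|z\|\le2}f(\Psi(x,z))\,1\{\Psi(x,z)\in\mathbb B\}\,dz .
\end{equation}

\medskip\noindent\emph{Step 3: reversing the displacement.}
Let $g\ge0$ be measurable. Applying \eqref{eq:lower} with $f(y)=g(T(x)+y)$ gives
\[
\int g\,d(\pi*\varphi)\le C\int\!\!\int_{\|z\|\le2}\gamma(x)\,\Delta(x)\,g(T(x+z))\,1\{\Psi(x,z)\in\mathbb B\}\,dz\,dx .
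\]
Substitute $x'=x+z$. On the domain of integration, $\|x'\|^2-\|x\|^2=\langle\Psi(x,z),I_p\rangle$ is bounded, so $\gamma(x)\le C\gamma(x')$. By Weyl's inequality, each singular value changes by at most $\|z\|\le2$, so $\Delta(x)\le3^d\Delta(x')$.

Now fix $x'$, and let $A_i'x'=s_i'u_i'$ be its singular value decomposition. We have
\[
\langle\Psi(x'-z,z),A_i'\rangle=2s_i'\,u_i'^\top z-z^\top A_i'z .
\]
The conditions $\|z\|\le2$ and $\Psi(x'-z,z)\in\mathbb B$ therefore force $|u_i'^\top z|\le C/(1+s_i')$ for each $i$. The set of such $z$ has volume at most $C/\Delta(x')$. Combining these three bounds gives
\[
\int g\,d(\pi*\varphi)\le C\int\gamma(x')\,g(T(x'))\,dx'=C\int g\,d\pi,
\]
which is \eqref{eq:dom}.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\rho=r/p$ and $\delta=\rho/(4\sqrt p)$, and let $B_1,\dots,B_{d-1}$ be an orthonormal basis of $L_0$. Define $2(d-1)$ points $v_j^\pm\in L^*$ by $\langle v_j^\pm,I_p\rangle=1$ and $\langle v_j^\pm,A\rangle=\pm\delta\tr(AB_j)$ for $A\in L_0$.

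Let $v$ be one of these points, and let $A\in L_0$ have $\|A\|_\op=1$. Then $|\langle v,A\rangle|\le\delta\|A\|_F\le\rho/4$. The eigenvalues of $A$ in $[-\rho/4,0)$ sum to at least $-r/4$. So by \eqref{eq:neg}, at least $r/4$ eigenvalues lie below $-\rho/4$. Hence $A-\langle v,A\rangle I_p$ has at least $r/4$ negative eigenvalues. By Lemma~\ref{lem:as}, every subspace of codimension at most $r/4-d$ contains a unit vector $z$ with $T(z)=v$.

Let $m=\lfloor r/(8d^2)\rfloor$. For each point $v_j^\pm$, choose $m$ such vectors, one at a time. Require that $z^\top Az'=0$ for every $A\in L$ and every vector $z'$ chosen earlier, in any group. This imposes at most $2d(d-1)m\le r/4-d$ linear constraints, so the construction succeeds. Each group satisfies \eqref{eq:scalar}.

Let $X_0$ be the projection of $X$ onto the orthogonal complement of all the chosen vectors. Given $X_0$, the groups are independent. As in the proof of Corollary~\ref{cor:cube}, each satisfies (R) with $b=1$ and $h=d-1$. Apply Algorithm~\ref{alg} to each group. The proof of Theorem~\ref{thm:wishart} shows that the resulting sums of squares are independent of each other and of the remainder. Their distributions are $\chi^2_n/\langle v_j^\pm,\Omega\rangle$, where $n=m-d+1\ge r/(16d^2)$.

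At $\Omega=I_p$, in the direction $cI_p+A$ with $A\in L_0$, their total Fisher information is
\[
\frac n2\sum_{j,\pm}\{c\pm\delta\tr(AB_j)\}^2=n\{(d-1)c^2+\delta^2\|A\|_F^2\}\ge n\delta^2(pc^2+\|A\|_F^2).
\]
The information in $X$ is $(pc^2+\|A\|_F^2)/2$. The ratio is therefore at least $2n\delta^2\ge\rho^3/(128d^2)$. Each sum of squares is a gamma variable with known shape, and can be divided in any proportions.
\end{proof}

\end{document}
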